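\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Dper}{\mathcal{D}^{per}(\mathcal{A})}
\newcommand{\Cr}{\mathrm{Cr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
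\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}

\title{Crowned diagrams and Franke's algebraicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Franke's realization functor turns every short exact sequence of differential objects into a cofibre sequence. This yields a short proof of Franke's algebraicity conjecture, a theorem of Patchkoria and Pstr\k{a}gowski, in its full generality and range, and shows that Franke's own functor is an equivalence.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we give an elementary proof of the algebraicity theorem of Patchkoria and Pstr\k{a}gowski \cite[Theorem 1.1]{PP}. We return to the realization functor which Franke constructed in 1996, and show that
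\begin{enumerate}
\item it takes every short exact sequence to a cofibre sequence and
\item this is enough for it to be an equivalence, even though nothing has been said about connecting morphisms.
\end{enumerate}

The theorem concerns a stable $\infty$-category $\C$ with a homology theory $H\colon \C \to \A$, whose target is an abelian category with a shift $[1]$. One assumes that $H$ is \emph{adapted}, so that the injectives of $\A$ have Eilenberg--MacLane objects in $\C$, and that $\A$ has a \emph{splitting of order $q+1$}, so that it is a product of $q+1$ factors which the shift permutes cyclically. Precise definitions are in \S\ref{sec:homology}. The algebraic model is the periodic derived $\infty$-category $\Dper$, the localization of the category $d\A$ of differential objects $(a,\partial\colon a \to a[1])$ at the quasi-isomorphisms.

\begin{theorem}[Franke's algebraicity conjecture, \ref{thm:main}]
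\label{thm:intro}
Assume that $\A$ has a splitting of order $q+1$ and cohomological dimension $d \leq q$. Every conservative, adapted homology theory $H\colon \C \to \A$ then determines a canonical equivalence of homotopy $(q+1-d)$-categories
\[
h_{q+1-d}\,\Dper \simeq h_{q+1-d}\,\C,
\]
and this equivalence commutes with homology.
\end{theorem}

On homotopy $1$-categories, the equivalence we construct is the functor Franke wrote down. Thus, the proof also answers a question left open in \cite[\S1.5]{PP}.

\begin{corollary}[\ref{cor:franke}]
Under the same hypotheses, with $q \geq 1$, Franke's realization functor $h_{1}\Dper \to h_{1}\C$ is an equivalence.
\end{corollary}

\begin{example}
The hypotheses hold for $E(m)$-local spectra at a prime $p$ with $2p-2 > m^{2}+m$. They also hold for modules over an $\mathbf{E}_{1}$-ring spectrum whose homotopy ring lives in degrees divisible by $q+1$ and has graded global dimension at most $q$. See \cite[\S8]{PP} for these and other cases.
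\end{example}

\subsection{Crowned diagrams and exactness}

Franke's construction lifts the boundaries and the cycles of a differential object, one weight at a time, to objects $B_{\phi}$ and $Z_{\phi}$ of $\C$, where $\phi \in \mathbb{Z}/(q+1)$. These are joined by maps $l\colon B_{\phi} \to Z_{\phi}$, which record the inclusion of boundaries into cycles, and maps $k\colon B_{\phi-1} \to Z_{\phi}$, whose cofibres record the chains. The result is called a crowned diagram, and its realization is the cofibre of $l-k$.

The difficulty is that cycles and boundaries are not exact functors, so that a short exact sequence of differential objects need not lift to a cofibre sequence of crowned diagrams. We do not try to correct this. Instead, we consider the diagram $T$ which measures the failure. Its chains vanish, so each of its maps $k$ is an equivalence. This places the source and target of each $l$ in different weights, so that $l$ is zero on homology. Hence $l-k$ is an equivalence, and the realization of $T$ is zero.

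The rest of the proof consists of inductions on injective dimension and one fibre sequence of mapping spaces. By comparison, the proof in \cite[\S\S4--7]{PP} constructs a prestable $\infty$-category of sheaves on $\C$, develops a convergent Goerss--Hopkins obstruction theory inside it, proves two monadicity theorems, and identifies one of the monads with a truncation of a free monad. None of these is needed here, and we use no result of \cite{PP} or \cite{Franke}. Beyond the basic theory of $\infty$-categories, we quote only two general facts on localization, stated in \S\ref{sec:model} and applied only to $d\A$.

\subsection{Summary of contents}

In \S\ref{sec:homology}, we describe the objects of $\C$ with homology in a single weight, and give a criterion for a functor to be an equivalence of homotopy $n$-categories. In \S\ref{sec:model}, we verify the standard properties of $\Dper$. The core of the paper is \S\ref{sec:crowns}, which compares crowned diagrams with differential objects and proves that their realization is exact. The theorem is deduced in \S\ref{sec:proof}.

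\subsection{Background on Franke's conjecture}

The use of a splitting to classify objects of a stable homotopy theory goes back to Bousfield's study of $K$-local spectra at an odd prime \cite{Bousfield}. Crowned diagrams, their comparison with differential objects, and the realization functor are all due to Franke \cite{Franke}; see also Roitzheim's exposition \cite{Roitzheim}. Our account of Franke's manuscript follows \cite{Pat12}, \cite{Pat17} and \cite[\S1.5]{PP}.

Franke claimed that his functor is an equivalence. His argument shows that the first two maps of a triangle in an Adams resolution are sent to a part of a distinguished triangle. As Patchkoria discovered \cite[Remark 6.3.1]{Pat12}, it does not identify the image of the connecting morphism. Patchkoria repaired the proof in dimensions up to three, under somewhat stronger bounds on $q$, using explicit crowned diagrams for certain mapping cones and the five lemma \cite{Pat12}, \cite{Pat17}. That work is the closest to ours, and Proposition \ref{prop:recognition} follows the pattern of \cite[\S3]{Pat17}.

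Later progress came from Goerss--Hopkins theory. Pstr\k{a}gowski used it to treat $E(m)$-local spectra at large primes, at the level of higher homotopy categories \cite{Pst}, and Patchkoria and Pstr\k{a}gowski then proved the general statement \cite{PP}. Barkan's operadic form of the obstruction theory gives monoidal results and recovers the case of modules \cite{Barkan}. We know of no other proof of Theorem \ref{thm:intro}.

The new ingredients here are Theorem \ref{thm:exact}, which holds for all short exact sequences, and the observation that such a statement makes the connecting morphisms irrelevant. Propositions \ref{prop:pure} and \ref{prop:crowns} are versions of known results; we prove them in the form and range that we need.

\subsection{Conventions}

We work in a universe in which $\C$ and $\A$ are small, and write $[X,Y]=\pi_{0}\Map(X,Y)$. For $n \geq 1$, the homotopy $n$-category $h_{n}\C$ has the objects of $\C$ and the mapping spaces $\tau_{\leq n-1}\Map_{\C}(X,Y)$. The projection $p\colon \C \to h_{n}\C$ is initial among functors to $\infty$-categories with $(n-1)$-truncated mapping spaces \cite[\S2.3.4]{HTT}. It preserves zero objects and finite products.

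As in \cite[\S1.1.1]{HA}, a \emph{triangle} $X' \to X \to X''$ is a square $\Delta^{1} \times \Delta^{1} \to \C$ whose remaining corner is a zero object. In other words, a nullhomotopy of the composite is part of the data. A \emph{cofibre sequence} is a triangle which is a pushout square.

\section{Homology theories of finite dimension}
\label{sec:homology}

This section contains everything we need about adapted homology theories. Each result is proved by induction, using a single step of an Adams resolution.

\subsection{Adaptedness and splittings}

Throughout, $\A$ is an abelian category with an autoequivalence $[1]$. We assume that it has enough injectives and finite cohomological dimension $d$, so that every object has injective dimension at most $d$. The terminology below is that of \cite{PP}.

\begin{definition}
A \emph{homology theory} on a stable $\infty$-category $\C$ consists of an additive functor $H\colon \C \to \A$, taking cofibre sequences to sequences exact in the middle, and a natural isomorphism $H(\Sigma X) \cong H(X)[1]$. It is \emph{conservative} if it reflects equivalences. It is \emph{adapted} if for each injective $i \in \A$ there is an object $i_{\C}$ with $H(i_{\C}) \cong i$ such that
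\[
H\colon [X,i_{\C}] \to \Hom_{\A}(HX,H(i_{\C}))
\]
is bijective for all $X \in \C$.
\end{definition}

\begin{definition}
A \emph{splitting of order $q+1$} is a family of Serre subcategories $\A_{\phi}$, for $\phi \in \mathbb{Z}/(q+1)$, such that $\A_{\phi}[1] \subseteq \A_{\phi+1}$ and the direct sum functor $\prod_{\phi}\A_{\phi} \to \A$ is an equivalence. We write $a_{\phi}$ for the summand of $a \in \A$ lying in $\A_{\phi}$. An object $X \in \C$ is \emph{pure of weight $\phi$} if $HX \in \A_{\phi}$, and these objects span a full subcategory $\C_{\phi}$.
\end{definition}

Note that every map in $\A$ between objects of different weights is zero. For $Y \in \C$, we write $\dim Y \in \{0,\ldots,d\}$ for the least length of an injective resolution of $HY$. It does not change under $\Sigma$ or $\Omega$.

\begin{lemma}
\label{lem:step}
Let $H\colon \C \to \A$ be conservative and adapted, and let $Y \in \C$.
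\begin{enumerate}
\item If $\dim Y=0$, then $[X,Y] \to \Hom_{\A}(HX,HY)$ is bijective for all $X$.
\item If $\dim Y>0$, there is a cofibre sequence $Y \to I \to Y'$, short exact on homology, with $\dim I=0$ and $\dim Y'=\dim Y-1$. If $\A$ has a splitting and $Y \in \C_{\phi}$, we can arrange that $I,Y' \in \C_{\phi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An embedding of $HY$ into an injective $i$ is induced by a map $Y \to i_{\C}$. In the first case, take $i=HY$; the map is then an equivalence by conservativity. In the second, let $I=i_{\C}$ and let $Y'$ be the cofibre, so that $HY' \cong i/HY$. If $Y \in \C_{\phi}$, first replace $i$ by its summand $i_{\phi}$.
\end{proof}

\subsection{Pure objects}

For homotopy $1$-categories, the following goes back to Bousfield and Franke. For higher ones, compare \cite[\S2]{Pst} and, in the case of injectives, \cite[\S7.2]{PP}.

\begin{proposition}
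\label{prop:pure}
Let $H\colon \C \to \A$ be conservative and adapted, and suppose that $\A$ has a splitting of order $q+1$ with $d \leq q$. Then $H$ induces an equivalence $h_{q+1-d}\,\C_{\phi} \simeq \A_{\phi}$. Explicitly,
\begin{enumerate}
\item $[X,Y] \cong \Hom_{\A}(HX,HY)$ for $X,Y \in \C_{\phi}$,
\item $\pi_{j}\Map(X,Y)=0$ for $X,Y \in \C_{\phi}$ and $0<j \leq q-d$, and
\item each object of $\A_{\phi}$ is isomorphic to the homology of an object of $\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
We show by induction on $\dim Y$ that, for $X,Y \in \C_{\phi}$, the map
\begin{equation}
\label{eq:pure}
[\Sigma^{j}X,Y] \to \Hom_{\A}(HX[j],HY)
\end{equation}
is bijective when $0 \leq j \leq q-\dim Y$. As the target vanishes for $0<j \leq q$, this gives (1) and (2).

The case $\dim Y=0$ is Lemma \ref{lem:step}(1). Otherwise, choose $Y \to I \to Y'$ in $\C_{\phi}$ as in Lemma \ref{lem:step}(2), and consider the exact sequence
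\[
[\Sigma^{j+1}X,Y'] \to [\Sigma^{j}X,Y] \to [\Sigma^{j}X,I] \to [\Sigma^{j}X,Y'].
\]
Since $0<j+1 \leq q-\dim Y'$, the inductive hypothesis shows that the first group is zero. It also identifies the last map with
\[
\Hom_{\A}(HX[j],HI) \to \Hom_{\A}(HX[j],HY'),
\]
whose kernel is $\Hom_{\A}(HX[j],HY)$. Thus, \eqref{eq:pure} is bijective.

For (3), we induct on the injective dimension of $a \in \A_{\phi}$. Injectives are realized by adaptedness. Any other $a$ is the kernel of an epimorphism $i \to a'$ in $\A_{\phi}$, with $i$ injective and $a'$ of smaller injective dimension. By induction and (1), this epimorphism is induced by a map in $\C_{\phi}$, and the fibre of that map has homology $a$.
\end{proof}

\subsection{Recognizing equivalences}

Since $\A$ is an ordinary category, a homology theory on $\C$ factors through each $h_{n}\C$. The next result needs no splitting. Notice that it does not ask for an isomorphism $F\Sigma \simeq \Sigma F$ compatible with connecting morphisms.

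\begin{proposition}[Recognition principle]
\label{prop:recognition}
Let $\C$ and $\D$ be stable $\infty$-categories with conservative, adapted homology theories valued in $\A$, both denoted by $H$. Let $n \geq 1$ and let $F\colon \D \to h_{n}\C$ be a functor such that
\begin{enumerate}
\item[(a)] there is a natural isomorphism $HF \cong H$ and
\item[(b)] $F$ takes each cofibre sequence to a square equivalent to the image under $p$ of a cofibre sequence in $\C$.
\end{enumerate}
Then $F$ induces an equivalence $h_{n}\D \simeq h_{n}\C$.
\end{proposition}

\begin{proof}
By (a) and conservativity, $F$ preserves zero objects and finite products. It therefore respects the addition on mapping spaces, and we may compare their homotopy groups at the basepoint $0$ alone.

We first show that $[X,Y] \to [FX,FY]$ is bijective, by induction on $\dim Y$. If $\dim Y=0$, then (a) and Lemma \ref{lem:step}(1) identify both sides with $\Hom_{\A}(HX,HY)$. Otherwise, choose $Y \to I \to Y'$ as in Lemma \ref{lem:step}(2), and take fibres twice to obtain
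\[
\Omega I \to \Omega Y' \to Y \to I \to Y'.
\]
Any two consecutive maps here belong to a cofibre sequence. Applying (b) to each of the three pairs separately, we see that the lower row of the commutative diagram
\[
\begin{tikzcd}[column sep=small]
{[X,\Omega I]} \ar[r] \ar[d] & {[X,\Omega Y']} \ar[r] \ar[d] & {[X,Y]} \ar[r] \ar[d] & {[X,I]} \ar[r] \ar[d] & {[X,Y']} \ar[d] \\
{[FX,F\Omega I]} \ar[r] & {[FX,F\Omega Y']} \ar[r] & {[FX,FY]} \ar[r] & {[FX,FI]} \ar[r] & {[FX,FY']}
\end{tikzcd}
\]
is exact, as is the upper one. The four outer vertical maps are bijective by induction, and the five lemma applies.

Next, we treat the higher homotopy groups. The cofibre sequence $\Omega Y \to 0 \to Y$ and its image under $F$ give a commutative square
\[
\begin{tikzcd}
\Map_{\D}(X,\Omega Y) \ar[r,"\simeq"] \ar[d] & \Omega\Map_{\D}(X,Y) \ar[d] \\
\Map_{h_{n}\C}(FX,F\Omega Y) \ar[r] & \Omega\Map_{h_{n}\C}(FX,FY).
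\end{tikzcd}
\]
By (b), the lower map is equivalent to the canonical map $\tau_{\leq n-1}\Omega S \to \Omega\tau_{\leq n-1}S$ for the pointed space $S=\Map_{\C}(FX,FY)$. It is thus bijective on $\pi_{j}$ for $j \leq n-2$. For such $j$, if $F$ is bijective on $\pi_{j}$ of all mapping spaces, the square shows that it is bijective on $\pi_{j+1}$. Starting from $j=0$, we conclude that $h_{n}\D \to h_{n}\C$ is fully faithful.

Finally, we show that each $W \in \C$ is in the essential image, by induction on $\dim W$. If $i=HW$ is injective, the isomorphism $HF(i_{\D}) \cong HW$ lifts to a map $F(i_{\D}) \to W$ by Lemma \ref{lem:step}(1), and this map is an equivalence. Otherwise, $W$ is the fibre of a map $I \to W'$ between objects of smaller dimension. By induction and fullness, this map is isomorphic in $h_{1}\C$ to $F(g)$ for some morphism $g$ of $\D$. Then (b) gives $W \simeq F(\fib g)$.
\end{proof}

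\section{The periodic derived \texorpdfstring{$\infty$}{infinity}-category}
\label{sec:model}

In this section, we check that the algebraic model is an admissible source for the recognition principle. The results are standard, and are obtained in \cite[\S7.1]{PP} from a model structure due to Franke. We give a direct argument.

\begin{definition}
A \emph{differential object} is a pair $M=(a,\partial)$ with $a \in \A$ and $\partial\colon a \to a[1]$ satisfying $\partial[1] \circ \partial=0$. Its cycles are $\ker\partial$, its boundaries are $\im\partial[-1]$, and its homology $HM$ is their quotient. Differential objects and chain maps form an abelian category $d\A$, and we write
\[
\gamma\colon d\A \to \Dper
\]
for its $\infty$-categorical localization at the maps which are isomorphisms on homology.
\end{definition}

We use two facts about a category of cofibrant objects $\E$ in the sense of Brown, with localization $\gamma\colon \E \to \E[W^{-1}]$ at its weak equivalences. The references state the dual versions, which we also use.
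\begin{enumerate}
\item[(L1)] The $\infty$-category $\E[W^{-1}]$ has finite colimits, and $\gamma$ preserves the initial object and pushouts along cofibrations \cite[Proposition 7.5.6]{Cisinski}.
\item[(L2)] Every morphism in its homotopy category has the form $\gamma(s)^{-1}\gamma(f)$, where $s$ is a weak equivalence \cite[Theorem 1]{Brown}.
\end{enumerate}

\begin{proposition}
\label{prop:model}
The $\infty$-category $\Dper$ is stable, and its cofibre sequences are, up to equivalence, the images under $\gamma$ of short exact sequences. The induced functor $H\colon \Dper \to \A$ is a conservative, adapted homology theory.
\end{proposition}

\begin{proof}
For $M=(a,\partial)$, let $PM$ be the acyclic object $a \oplus a[1]$ with differential $(x,y) \mapsto (y,0)$. There is a natural short exact sequence
\begin{equation}
\label{eq:cone}
0 \to M \xrightarrow{(1,\partial)} PM \to (a[1],-\partial[1]) \to 0.
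\end{equation}
Hence any map $M \to M'$ factors as a monomorphism $M \to M' \oplus PM$ followed by a quasi-isomorphism. Pushouts preserve monomorphisms and their cokernels, and so also preserve monic quasi-isomorphisms. It follows that $d\A$ is a category of cofibrant objects, with the monomorphisms as cofibrations. This argument uses no injectives, so dually $d\A$ is a category of fibrant objects, with the epimorphisms as fibrations.

By (L1) and its dual, $\Dper$ is pointed, has finite limits and colimits, and the image of a short exact sequence is both a cofibre and a fibre sequence. By (L2) and the factorization, every arrow is equivalent to the image of a monomorphism, so that every cofibre sequence arises in this way. Dually, so does every fibre sequence. This proves the first assertion.

The long exact sequence of homology and \eqref{eq:cone} now show that $H$ is a homology theory. It is conservative by (L2).

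For an injective $i$, we claim that $[\gamma M,\gamma(i,0)] \to \Hom_{\A}(HM,i)$ is bijective. Chain maps $M \to (i,0)$ are the same as maps $a/\im\partial[-1] \to i$. As $HM$ is a subobject of $a/\im\partial[-1]$, every map $HM \to i$ is induced by a chain map, which proves surjectivity. It also shows that any quasi-isomorphism out of $(i,0)$ has a retraction, so by (L2) every class in $[\gamma M,\gamma(i,0)]$ is represented by a chain map $f$. If $Hf=0$, then $f$ vanishes on $\ker\partial$, so that $f=g \circ \partial$ for some $g\colon a[1] \to i$. Thus $f$ factors through the chain map $(0,g)\colon PM \to (i,0)$, and $\gamma f=0$.
\end{proof}

\section{Crowned diagrams}
\label{sec:crowns}

We now recall Franke's diagrams and prove the two facts about them on which the theorem rests. In this section, $H\colon \C \to \A$ is conservative and adapted, and $\A$ has a splitting of order $q+1$, where $q \geq 1$ and $q \geq d$. We put $n=q+1-d$.

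\subsection{Comparison with differential objects}

\begin{notation}
Let $\Gamma$ be the one-dimensional simplicial set with vertices $\beta_{\phi},\zeta_{\phi}$ and edges $\beta_{\phi} \to \zeta_{\phi}$ and $\beta_{\phi-1} \to \zeta_{\phi}$, for $\phi \in \mathbb{Z}/(q+1)$. An object $L$ of the stable $\infty$-category $\Fun(\Gamma,\C)$ is a closed zigzag
\[
\begin{tikzcd}
\cdots & Z_{\phi-1} & Z_{\phi} & Z_{\phi+1} & \cdots \\
\cdots \ar[ur,"k"] & B_{\phi-1} \ar[u,"l"'] \ar[ur,"k"] & B_{\phi} \ar[u,"l"'] \ar[ur,"k"] & B_{\phi+1} \ar[u,"l"'] \ar[ur,"k"] & \cdots
\end{tikzcd}
\]
in $\C$. We define its \emph{chains} and its \emph{realization} by
\[
C_{\phi}=\cofib(k\colon B_{\phi-1} \to Z_{\phi}), \qquad
|L|=\cofib\Big(l-k\colon \bigoplus_{\phi}B_{\phi} \to \bigoplus_{\phi}Z_{\phi}\Big).
\]
Each of $B_{\phi}$, $Z_{\phi}$, $C_{\phi}$ and $|-|$ is an exact functor $\Fun(\Gamma,\C) \to \C$. We write $B,Z,C$ for the direct sums over all $\phi$, and $B'_{\phi},Z'_{\phi},C'_{\phi}$ for the values on a diagram $L'$.
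\end{notation}

\begin{definition}[Franke]
A diagram $L$ is \emph{crowned} if, for each $\phi$, the objects $B_{\phi}$ and $Z_{\phi}$ are pure of weight $\phi$ and $Hl\colon HB_{\phi} \to HZ_{\phi}$ is a monomorphism. Crowned diagrams span a full subcategory $\Cr \subseteq \Fun(\Gamma,\C)$.
\end{definition}

\begin{construction}[Franke]
Let $L$ be crowned. Since $q \geq 1$, the source and target of $k$ have different weights, so that $Hk=0$. We obtain short exact sequences
\[
0 \to HZ_{\phi} \xrightarrow{\iota} HC_{\phi} \xrightarrow{\rho} HB_{\phi-1}[1] \to 0,
\]
and in particular $C_{\phi}$ is pure of weight $\phi$. Summing over $\phi$, we define a differential
\[
\partial\colon HC \xrightarrow{\rho} HB[1] \xrightarrow{Hl[1]} HZ[1] \xrightarrow{\iota[1]} HC[1].
\]
This gives an additive functor
\[
Q\colon \Cr \to d\A, \qquad QL=(HC,\partial).
\]
The cycles of $QL$ are $HZ$ and its boundaries are $HB$. As $H(l-k)=Hl$ is a monomorphism, we have natural isomorphisms
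\begin{equation}
\label{eq:homology}
H|L| \cong HZ/HB \cong H(QL).
\end{equation}
\end{construction}

The next result is a form of Franke's comparison for homotopy $n$-categories. For homotopy $1$-categories of modules with $d<q$, a proof appears in \cite[\S3.3]{Pat12}.

\begin{proposition}
\label{prop:crowns}
The functor $Q$ induces an equivalence $h_{n}\Cr \simeq d\A$.
\end{proposition}

\begin{proof}
We use Proposition \ref{prop:pure} throughout.

\emph{Essential surjectivity.} Let $(a,\partial)$ have cycles $z$ and boundaries $b$. Realize each inclusion $z_{\phi} \subseteq a_{\phi}$ by a map $Z_{\phi} \to C_{\phi}$ in $\C_{\phi}$, and let $k\colon B_{\phi-1} \to Z_{\phi}$ be its fibre. Then
\[
HB_{\phi-1}[1] \cong a_{\phi}/z_{\phi} \cong b_{\phi-1}[1],
\]
where the second isomorphism is induced by $\partial$. Thus $HB_{\phi} \cong b_{\phi}$ for all $\phi$, and we can realize $b_{\phi} \subseteq z_{\phi}$ by a map $l\colon B_{\phi} \to Z_{\phi}$. The resulting diagram $L$ is crowned, and $QL \cong (a,\partial)$.

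\emph{Fullness.} A chain map $g\colon QL \to QL'$ preserves weights and cycles. Realize its components by maps $C_{\phi} \to C'_{\phi}$ and $Z_{\phi} \to Z'_{\phi}$. The right square in
\[
\begin{tikzcd}
B_{\phi-1} \ar[r,"k"] \ar[d,dashed] & Z_{\phi} \ar[r] \ar[d] & C_{\phi} \ar[d] \\
B'_{\phi-1} \ar[r,"k"] & Z'_{\phi} \ar[r] & C'_{\phi}
\end{tikzcd}
\]
lies in $\C_{\phi}$ and commutes on homology, so it commutes up to homotopy. Choosing a homotopy and taking fibres, we extend it to a map of cofibre sequences. This defines a map $L \to L'$ over all vertices of $\Gamma$ and all edges $k$, as these edges are disjoint.

Since $\rho$ is an epimorphism and $g$ commutes with the differentials, the dashed maps induce the restriction of $g$ to boundaries. Hence the squares over the edges $l$ commute on homology. They too lie in $\C_{\phi}$, so they can be filled in by homotopies. As $\Gamma$ is one-dimensional, we have constructed a morphism $f\colon L \to L'$, and $Qf=g$.

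\emph{Faithfulness and higher homotopy groups.} Again because $\Gamma$ is one-dimensional, $\Map(L,L')$ is the equalizer in spaces of the two maps
\[
\prod_{\phi}\Map(B_{\phi},B'_{\phi}) \times \prod_{\phi}\Map(Z_{\phi},Z'_{\phi}) \rightrightarrows \prod_{\phi}\Map(B_{\phi-1} \oplus B_{\phi},Z'_{\phi})
\]
given by composing with $(k,l)$ in $L'$ and in $L$. Projecting to the first product and taking the fibre over zero gives a fibre sequence
\begin{equation}
\label{eq:fibre}
\prod_{\phi}\Map(U_{\phi},Z'_{\phi}) \to \Map(L,L') \to \prod_{\phi}\Map(B_{\phi},B'_{\phi}),
\end{equation}
where
\[
U_{\phi}=\cofib\big((k,l)\colon B_{\phi-1} \oplus B_{\phi} \to Z_{\phi}\big) \simeq \cofib\big(B_{\phi} \xrightarrow{l} Z_{\phi} \to C_{\phi}\big).
\]
As $HB_{\phi} \to HC_{\phi}$ is a monomorphism, we have $HU_{\phi} \cong HC_{\phi}/HB_{\phi}$, so that $U_{\phi}$ is pure of weight $\phi$. Thus the outer terms of \eqref{eq:fibre} have no homotopy in degrees $0<j<n$, and neither does $\Map(L,L')$. This holds at every basepoint, since $\Map(L,L')$ is a loop space.

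Finally, suppose that $Qf=0$. Then $f$ is zero on $HB \subseteq HC$, so its components $B_{\phi} \to B'_{\phi}$ are null. By \eqref{eq:fibre}, it comes from a family of maps $u_{\phi}\colon U_{\phi} \to Z'_{\phi}$, and the map it induces on the cofibres of $k$ is the composite $C_{\phi} \to U_{\phi} \to Z'_{\phi} \to C'_{\phi}$. Hence
\[
HC_{\phi} \twoheadrightarrow HU_{\phi} \xrightarrow{Hu_{\phi}} HZ'_{\phi} \hookrightarrow HC'_{\phi}
\]
is zero, and so $Hu_{\phi}=0$. It follows that each $u_{\phi}$ is null, and so is $f$.
\end{proof}

\subsection{Exactness of realization}

We come to the main observation. In the following statement, the nullhomotopy is arbitrary, and the short exact sequence is not required to stay exact on homology.

\begin{theorem}[Exactness]
\label{thm:exact}
Let $L' \to L \to L''$ be a triangle of crowned diagrams such that
\[
0 \to QL' \to QL \to QL'' \to 0
\]
is exact. Then $|L'| \to |L| \to |L''|$ is a cofibre sequence in $\C$.
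\end{theorem}

\begin{proof}
The nullhomotopy allows us to form the diagram
\[
T=\fib\big(\cofib(L' \to L) \to L''\big)
\]
in $\Fun(\Gamma,\C)$. As realization is an exact functor on this $\infty$-category, we have to show that $|T|=0$.

Let $E$ be one of the exact functors $C_{\phi}$ or $B_{\phi}$. In the complex
\begin{equation}
\label{eq:complex}
HE(L') \to HE(L) \to HE(L''),
\end{equation}
the first map is a monomorphism and the second an epimorphism. For $C_{\phi}$, this is part of the hypothesis. For $B_{\phi}$, it holds because passing from a differential object to its boundaries preserves monomorphisms and epimorphisms. The long exact sequences of the cofibre and the fibre defining $T$ now identify $HE(T)$ with the homology of \eqref{eq:complex} at its middle term. Consequently,
\[
HC_{\phi}(T)=0 \qquad \text{and} \qquad HB_{\phi}(T) \in \A_{\phi}
\]
for every $\phi$.

By the first of these, $Hk\colon HB_{\phi-1}(T) \to HZ_{\phi}(T)$ is an isomorphism. By the second, $Z_{\phi}(T)$ is then pure of weight $\phi-1$, while $B_{\phi}(T)$ is pure of weight $\phi$. These weights differ, so $Hl\colon HB_{\phi}(T) \to HZ_{\phi}(T)$ is zero. Therefore $H(l-k)=-Hk$ is an isomorphism, and $|T|=0$ by conservativity.
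\end{proof}

\section{Proof of the algebraicity theorem}
\label{sec:proof}

It remains to assemble the realization functor and apply the recognition principle.

\begin{theorem}[Franke's algebraicity conjecture]
\label{thm:main}
Assume that $\A$ has a splitting of order $q+1$ and cohomological dimension $d \leq q$, and put $n=q+1-d$. For any conservative, adapted homology theory $H\colon \C \to \A$, there is a canonical equivalence
\[
h_{n}\Dper \simeq h_{n}\C
\]
which commutes with the homology functors to $\A$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:model}, $\Dper$ also carries a conservative, adapted homology theory valued in $\A$. If $q=0$, then $n=1$ and every object is pure, so that Proposition \ref{prop:pure} gives equivalences $h_{1}\Dper \simeq \A \simeq h_{1}\C$ induced by homology.

Suppose that $q \geq 1$. Using Proposition \ref{prop:crowns}, form the composite
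\[
d\A \xleftarrow[\simeq]{\ Q\ } h_{n}\Cr \xrightarrow{\ |-|\ } h_{n}\C.
\]
It commutes with homology by \eqref{eq:homology}, and hence inverts quasi-isomorphisms. The universal property of localization provides a functor
\[
\R\colon \Dper \to h_{n}\C \qquad \text{with} \qquad \R \circ \gamma \circ Q \simeq p \circ |-|,
\]
as well as a natural isomorphism $H\R \cong H$. Up to a contractible space of choices, $\R$ depends only on $H$ and the splitting.

We verify condition (b) of Proposition \ref{prop:recognition}. By Proposition \ref{prop:model}, any cofibre sequence in $\Dper$ is equivalent to $\gamma(\varepsilon)$ for a short exact sequence $\varepsilon$, viewed as a square in $d\A$. Since $h_{1}\Cr \simeq d\A$, the two maps of $\varepsilon$ lift up to isomorphism to maps $L' \to L \to L''$ in $\Cr$ whose composite is null. Any choice of a nullhomotopy makes these into a triangle $\sigma$, and $Q(\sigma) \cong \varepsilon$ because $d\A$ is an ordinary category. Thus, we have an equivalence of squares
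\[
\R\gamma(\varepsilon) \simeq \R\gamma Q(\sigma) \simeq p(|\sigma|),
\]
and $|\sigma|$ is a cofibre sequence by Theorem \ref{thm:exact}. Proposition \ref{prop:recognition} now shows that $\R$ induces an equivalence $h_{n}\Dper \simeq h_{n}\C$.
\end{proof}

\begin{corollary}
\label{cor:franke}
Under the hypotheses of Theorem \ref{thm:main}, with $q \geq 1$, Franke's realization functor $h_{1}\Dper \to h_{1}\C$ is an equivalence.
\end{corollary}

\begin{proof}
Franke's functor is induced by an inverse of $Q\colon h_{1}\Cr \to d\A$ followed by the colimit over $\Gamma$; see \cite[\S4.2]{Pat17} or \cite[\S1.5]{PP}. The colimit of $L$ is the coequalizer of $l,k\colon B \rightrightarrows Z$, which is $|L|$. Hence Franke's functor is the one induced by $\R$.
\end{proof}

\begin{warning}
When $d=q$, so that $n=1$, the proof shows that $\R$ sends any two consecutive maps of a distinguished triangle to two consecutive maps of a distinguished triangle. We do not claim that it is a triangulated functor in this case. This is not asserted by the theorem of \cite{PP} either.
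\end{warning}

\end{document}
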